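\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\begin{document}

\begin{center}
{\Large\bf Fixing the dark matter to baryon number ratio by right-handed
neutrino decay in a scotogenic model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\noindent
{\Large\bf Abstract}\\
The decay of a right-handed neutrino can produce both the baryon number asymmetry
and dark matter in the scotogenic model, but a common mother particle alone does
not fix their ratio. We first show that the observed neutrino masses obstruct the
known remedy, in which an asymmetry is stored in the inert doublet. We then add one
charged singlet scalar and take the doublet heavier than the right-handed neutrinos.
In this model there are 3.5 dark matter particles per baryon, whatever the $CP$
asymmetry, abundance and lifetime of the mother particle, provided that it decays
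early and yields at least the observed asymmetry. We bound the correction
analytically, and it is below 1\% in an allowed parameter region. The mother particle
is thermalized by the coupling which generates the neutrino mass. The scenario
requires a 1.43~GeV dark matter particle and a long-lived charged scalar. This mass
is inferred from observation and is not explained by the model.

\newpage
\renewcommand\thefootnote{\alph{footnote}}

\section{Introduction}
The standard model (SM) accounts for neither dark matter (DM) nor the baryon number
asymmetry. Their present energy densities are remarkably close,
$\Omega_{DM}/\Omega_B=5.36\pm0.07$ \cite{planck}. This is puzzling if unrelated
processes produced them. Asymmetric DM models \cite{adm} address the puzzle by making
the ratio of the number densities a constant of order one, so that only the DM mass
remains to be chosen.

The scotogenic model \cite{scot} is a natural place to look for such a relation.
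It generates the neutrino mass at one loop through right-handed neutrinos and an inert
doublet scalar $\eta$, and it contains both DM candidates and a source of leptogenesis
\cite{fy}. Suematsu \cite{sue} observed that a late decay of a right-handed neutrino
can supply the lepton number asymmetry together with a large part of the $\eta$ relic,
50--70\% in his main examples. A singlet scalar and two vectorlike fermions were added
to thermalize the mother particle. In that scenario, however, the Boltzmann equations
for DM do not contain the $CP$ asymmetry $\varepsilon$ of the decay. Hence
$\Omega_{DM}/\Omega_B\propto1/\varepsilon$, and the ratio takes any large value as a
phase is varied.

The dependence on $\varepsilon$ cancels if an asymmetry is first stored in a long-lived
particle which later decays to DM. This idea is due to Kitano and Low \cite{kl}, and
hiding a compensating charge from sphalerons is the basis of Dirac leptogenesis
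\cite{dirac}. Asai {\it et al.} \cite{asai} applied it to the scotogenic model with
$\eta$ as the long-lived particle, and this was developed further in \cite{asai2}.
Late $\eta$ decay in the minimal model was studied in \cite{bose}, where the relic is
regulated by a quartic coupling and the $\eta$ lifetime. A colored partner was
considered in \cite{huang}, with the asymmetry as an input and with a relic that
depends on a portal coupling.

In this paper we obtain two results. The first is that the product of the two washout
rates of an $\eta$ asymmetry has a lower bound set by the neutrino masses. For the mass
spectrum of \cite{asai} this bound is almost five orders of magnitude too large. The
second is a model with a single extra field, a charged singlet scalar, which avoids
this obstruction. It fixes the ratio of the number densities up to an error which we
bound explicitly. Right-handed neutrino decay to a charged singlet is known as a source
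of leptogenesis \cite{fhm}, and such a scalar carries an asymmetry in other
baryogenesis scenarios \cite{shuve}. What is new here is its use, together with a heavy
$\eta$, to obtain the fixed ratio consistently with the radiative neutrino mass.

Section 2 introduces the model and its approximately conserved charge. In section 3 we
derive the washout bound, study leptogenesis and the DM abundance, obtain their ratio,
and give an explicit parameter set. Section 4 contains a summary. The sphaleron
conversion factor is derived in the Appendix.

\section{Scotogenic model and its extension}
We add to the SM three right-handed neutrinos $N_k$, a doublet scalar $\eta$ of
hypercharge $1/2$, and a singlet scalar $\chi^+$ of hypercharge 1. They are odd under an
unbroken $Z_2$, and the SM fields are even. The new renormalizable terms are
\begin{eqnarray}
-{\cal L}&\supset&\sum_{k}\Big[\sum_\alpha\left(h_{\alpha k}\bar\ell_\alpha\tilde\eta N_k
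+f_{\alpha k}\overline{N_k^c}e_{R\alpha}\chi^+\right)
+\frac{M_k}{2}\overline{N_k^c}N_k+{\rm h.c.}\Big]\nonumber\\
&&+V_0+\Big[\frac{\lambda_5}{2}(\phi^\dagger\eta)^2
+\mu\,(\eta^Ti\sigma_2\phi)\chi^-+{\rm h.c.}\Big],
\label{lag}
\end{eqnarray}
where $\phi$ is the Higgs doublet and $\tilde\eta=i\sigma_2\eta^\ast$. The potential
$V_0$ collects the terms made of $\phi^\dagger\phi$, $\eta^\dagger\eta$,
$|\phi^\dagger\eta|^2$ and $|\chi|^2$. We take $\lambda_5>0$ and a negligibly small
$\mu$. Removing $\chi$ gives the original model.

The neutrino mass matrix is \cite{scot}
\begin{equation}
{\cal M}_{\alpha\beta}=\frac{\lambda_5v^2}{32\pi^2}\sum_k
\frac{h_{\alpha k}h_{\beta k}}{M_k}L_k,\qquad
L_k=\frac{r_k}{r_k-1}\left(\frac{r_k\ln r_k}{r_k-1}-1\right),
\label{numass}
\end{equation}
with $v=246$~GeV and $r_k=M_k^2/m_\eta^2$. One has $L_k\simeq\ln r_k-1$ for $r_k\gg1$
and $L_k\simeq r_k$ for $r_k\ll1$. Two right-handed neutrinos suffice for the
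oscillation data. We assign this role to $N_{2,3}$ and let $N_1$ couple feebly. The
light masses are then $m_1\simeq0$, $m_2=0.0086$~eV and $m_3=0.050$~eV in normal
ordering.

The central quantity in our study is the charge
\begin{equation}
Q=B-L+(n_\eta-n_{\eta^\dagger})+(n_{\chi^+}-n_{\chi^-}),
\label{charge}
\end{equation}
where $B$ and $L$ count SM fermions only. The $N_k$ are neutral under $Q$, so their
Majorana masses conserve it. So do $h$, $f$, $\mu$, $V_0$ and the sphaleron process.
Only $\lambda_5$ violates $Q$.

We use momentum-averaged Boltzmann equations with Maxwell--Boltzmann statistics and
neglect thermal masses. The Hubble parameter is $H=T^2/M_\ast$, with
$M_\ast=(90/\pi^2g_\ast)^{1/2}M_{\rm pl}\simeq7.0\times10^{17}$~GeV for $g_\ast=108.75$.
Yields $Y$ are number densities divided by the entropy density $s$. The $K_n$ are
modified Bessel functions, and $\rho\equiv K_1/K_2<1$.

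\section{Leptogenesis and dark matter abundance}
\subsection{Washout of an inert doublet asymmetry}
We first omit $\chi$ and consider the usual ordering $m_\eta\ll M_{2,3}$. Right-handed
neutrino decays give $\eta$ an asymmetry equal in size to $B-L$. Two reactions change it.
The process $\eta\phi^\dagger\leftrightarrow\eta^\dagger\phi$ violates $Q$ and spoils the
equality. The process $\eta\ell\leftrightarrow\eta^\dagger\bar\ell$ conserves $Q$ and
erases both asymmetries. Such reactions are known to be important
\cite{washout}. We show that they cannot both be slow.

For $T\ll M_k$, the second one is a contact interaction
$\frac12C_{\alpha\beta}(\ell_\alpha\eta)(\ell_\beta\eta)$ with
$C^\ast_{\alpha\beta}=\sum_kh_{\alpha k}h_{\beta k}/M_k$. Each amplitude has an isospin
factor of the form $\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$, whose square sums to
12. The summed squared amplitudes are thus $12\lambda_5^2$ and $12\|C\|^2(-t)$, where
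$\|C\|^2={\rm tr}\,C^\dagger C$. The reduced cross sections
$\hat\sigma=(8\pi\hat s)^{-1}\int\sum|{\cal A}|^2dt$ are
\begin{equation}
\hat\sigma_\phi=\frac{3\lambda_5^2}{2\pi}\left(1-\frac{m_\eta^2}{\hat s}\right)^2,\qquad
\hat\sigma_\ell=\frac{3\|C\|^2\hat s}{4\pi}\left(1-\frac{m_\eta^2}{\hat s}\right)^4.
\end{equation}
Put $x=m_\eta/T$ and $y=\sqrt{\hat s}/T$. The reaction density is
$\gamma=\frac{T^4}{32\pi^4}\int_x^\infty y^2K_1(y)\hat\sigma\,dy$, and
$n_\eta=T^3x^2K_2(x)/\pi^2$. Each reaction changes the $\eta$ asymmetry by two units, so
it relaxes this asymmetry at the rate
\begin{equation}
\Gamma=\frac{2\gamma}{n_\eta}=\frac{T}{16\pi^2}\langle\hat\sigma\rangle.
\end{equation}
Here $\langle\cdots\rangle$ is the average over $y>x$ with the normalized weight
$y^2K_1(y)/[x^2K_2(x)]$. Two of its moments are
\begin{equation}
\langle x^2/y^2\rangle=\frac{K_0(x)}{K_2(x)},\qquad
\langle y^2\rangle=x^2+8+2x\rho(x).
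\end{equation}
At $x=1$, convexity gives $\langle(1-x^2/y^2)^2\rangle\ge(1-0.2592)^2>0.548$. For
$x\le1$, the inequality $(1-a)^4\ge1-4a$ gives
$\langle y^2(1-x^2/y^2)^4\rangle\ge8-3x^2\ge5$. Therefore
\begin{equation}
\frac{\Gamma_\phi}{H}\bigg|_{T=m_\eta}\ge\frac{1.64\,\lambda_5^2M_\ast}{32\pi^3m_\eta},\qquad
\frac{\Gamma_\ell}{H}\bigg|_{T\ge m_\eta}\ge\frac{15\|C\|^2M_\ast T}{64\pi^3}.
\label{rates}
\end{equation}

To relate $C$ to the neutrino masses, write the $3\times2$ matrix $h$ as an isometry
times a $2\times2$ matrix $\hat h$. The product of the two nonzero singular values of $C$
is $|\det\hat h|^2/M_2M_3$. By eq.~(\ref{numass}), $m_2m_3$ is the same expression
multiplied by $(\lambda_5v^2/32\pi^2)^2L_2L_3$. It follows that
\begin{equation}
\lambda_5^2\|C\|^2\ge\left(\frac{32\pi^2}{v^2}\right)^2\frac{2m_2m_3}{L_2L_3}
\end{equation}
for any flavor structure. Multiplying the two inequalities in (\ref{rates}), we obtain
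\begin{equation}
\frac{\Gamma_\phi}{H}\bigg|_{m_\eta}\times\frac{\Gamma_\ell}{H}\bigg|_{T}
\ \ge\ \frac{1.4\times10^5}{L_2L_3}\,\frac{T}{m_\eta}
\qquad(m_\eta\le T\ll M_{2,3}).
\label{nogo}
\end{equation}
All new couplings have dropped out. The bound is stronger for inverted ordering. For
$m_\eta\ge1$~TeV and $M_k\le M_{\rm pl}$ one has $L_k<70$, so the right-hand side always
exceeds 28.\footnote{If three right-handed neutrinos contribute with a common $L_k$, then
$C^\ast\propto{\cal M}$ and (\ref{nogo}) still holds. For unequal $L_k$, evading it
requires Yukawa couplings tuned so that $C$ is small while ${\cal M}$ is not. We study
neither that case nor an asymmetry injected at $T\ll m_\eta$.}

Ref.~\cite{asai} requires the $\lambda_5$ reactions to be slow at $T=m_\eta$, and it uses
an efficiency factor which describes inverse decays only. Its spectrum has
$m_\eta/M\sim10^{-3}$ and nearly equal $L_k\simeq14$. The asymmetry is produced around
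$T\sim M/10\sim100\,m_\eta$, where the right-hand side of (\ref{nogo}) is $7\times10^4$.
Barring the tuning just mentioned, the $\eta$ asymmetry is therefore far from conserved
in that scenario.

\subsection{Leptogenesis with a charged singlet}
The obstruction arises because the field which stores the asymmetry also generates the
neutrino mass. We separate these roles by restoring $\chi$ and choosing
\begin{equation}
M_1\ll m_\chi\ll M_2\ll M_3<m_\eta.
\label{order}
\end{equation}
The DM is now $N_1$, and the mother particle is $N_2$. This ordering has three
consequences.

First, the coupling $h_{\alpha2}$ required by the neutrino mass thermalizes $N_2$ through
$\eta\leftrightarrow\bar\ell N_2$. For a sufficiently heavy $\eta$, $N_2$ decouples while
relativistic, with a yield $Y_2^0\simeq4\times10^{-3}$. Second, $N_2\to\ell\eta$ is
closed, so that $N_2$ can be long-lived although $h_{\alpha2}$ is sizable. Third, $\eta$
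is absent from the plasma when $N_2$ decays, and $Q$ is then conserved. Electric charge
also forbids $\chi^+$--$\chi^-$ oscillations after electroweak symmetry breaking.

The decays $N_k\to e^\mp\chi^\pm$ have widths $\Gamma_k=(f^\dagger f)_{kk}M_k/16\pi$. For
simplicity we take $f_{\alpha k}=f_k\delta_{\alpha\tau}$. The $CP$ asymmetry of the $N_2$
decay in favor of $\chi^-$ is \cite{fhm}\footnote{This is $2/3$ of the familiar doublet
result \cite{crv}, because the self-energy graph has no isospin sum.}
\begin{equation}
\varepsilon\simeq\frac{|f_3|^2}{8\pi}\frac{M_2}{M_3}\sin2\theta,
\label{eps}
\end{equation}
where $\theta$ is the relative phase of $f_2$ and $f_3$. We define
$\Delta=Y_{\chi^-}-Y_{\chi^+}$. If $Q=0$ once $\eta$ has disappeared, eq.~(\ref{charge})
gives
\begin{equation}
Y_{B-L}=\Delta.
\label{equal}
\end{equation}
This holds regardless of the washout caused by $f$ and of any entropy production.

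We only need to know that $\Delta$ can be large enough. With $z=M_2/T$ and
$k_j=\Gamma_j/H(M_j)$, the standard equations \cite{bdp} are
\begin{equation}
\frac{dY_2}{dz}=-k_2z\rho(z)(Y_2-Y_2^{\rm eq}),\qquad
\frac{d\Delta}{dz}=-\varepsilon\frac{dY_2}{dz}-w(z)\Delta.
\end{equation}
The washout term is largest when the asymmetry is not shared with spectator fields. In
that case the chemical potentials of $\tau_R$ and $\chi$ are each $\pi^2s\Delta/2T^2$ in
magnitude. With $a=M_3/M_2$ and $T\ll M_3$, this gives
\begin{equation}
w(z)\le k_2z^3K_1(z)+k_3a^4z^3K_1(az)+\frac{|f_3|^4M_2M_\ast}{\pi^3M_3^2z^2}.
\label{wash}
\end{equation}
The first two terms are inverse decays. The last comes from off-shell $N_3$ exchange, for
which $\hat\sigma=|f_3|^4\hat s/4\pi M_3^2$ in $\tau\chi$ scattering and half of this in
each pair annihilation channel. Unlike $C$, this interaction is unrelated to the neutrino
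mass.

Since $Y_2\ge Y_2^{\rm eq}$, the source has a fixed sign. Keeping only the decays after
some $z_0$, and using $Y_2(z_0)\ge Y_2^0e^{-k_2z_0^2/2}$, we find for $\varepsilon>0$
\begin{equation}
\Delta(\infty)\ge\varepsilon Y_2^0\exp\left[-\frac{k_2z_0^2}{2}-\int_{z_0}^\infty w\,dz\right].
\label{lower}
\end{equation}

\subsection{DM abundance}
The charged scalar decays to $\tau N_1$ with the width $\Gamma_\chi=|f_1|^2m_\chi/16\pi$.
From now on $x=m_\chi/T$ and $k=\Gamma_\chi/H(m_\chi)$. We make three assumptions, which
are checked for an example in section 3.5.
\begin{itemize}
\item[(i)] $Q=0$ after $\eta$ has disappeared.
\item[(ii)] By $x=1$, $N_2$ has decayed and the reactions mediated by $N_{2,3}$ are frozen.
\item[(iii)] $N_1$ is initially absent and is produced only by the $\chi$ decay.
\end{itemize}
Let $Y$, $\bar Y$ and $Y_1$ be the yields of $\chi^-$, $\chi^+$ and $N_1$, and let
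$\Delta>0$ denote the asymmetry at $x=1$. For $x\ge1$ we have
\begin{eqnarray}
&&\frac{dY}{dx}+kx\rho Y=\frac{d\bar Y}{dx}+kx\rho\bar Y
=-\frac{A(x)}{x^2}\left(Y\bar Y-Y_{\rm eq}^2\right),\label{bolt1}\\
&&\frac{dY_1}{dx}=kx\rho\,(Y+\bar Y),\label{bolt2}
\end{eqnarray}
where $A=s(m_\chi)\langle\sigma v\rangle/H(m_\chi)$ and
$Y_{\rm eq}=45x^2K_2(x)/4\pi^4g_\ast$. For $x\le1$, gauge interactions maintain
$Y\bar Y=Y_{\rm eq}^2$, and $Y+\bar Y=2Y_{\rm eq}$ up to negligible terms of order
$\Delta^2$.

Annihilation to two hypercharge bosons alone gives
\begin{equation}
\sigma v=\frac{8\pi\alpha_Y^2}{\hat s}\left[2-\beta^2-\frac{1-\beta^4}{2\beta}
\ln\frac{1+\beta}{1-\beta}\right],\qquad\beta^2=1-\frac{4m_\chi^2}{\hat s}.
\end{equation}
In terms of $\sigma_0=\pi\alpha_Y^2/m_\chi^2$, its thermal average is
$2\sigma_0(1-5/x)$ at large $x$ and $\sigma_0x^2/2$ at small $x$. We use only the much
weaker property $\langle\sigma v\rangle\ge\sigma_0\min[1,(x/25)^2]$, which other channels
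and the Sommerfeld effect reinforce. For $\alpha_Y=0.0102$ it reads
\begin{equation}
A(x)\ge A_0\min[1,(x/25)^2],\qquad A_0=1.1\times10^{13}\left(\frac{1~{\rm TeV}}{m_\chi}\right).
\label{A0}
\end{equation}

The difference $D=Y-\bar Y$ obeys $dD/dx=-kx\rho D$. Hence
$\int_1^\infty kx\rho D\,dx=\Delta$, and eq.~(\ref{bolt2}) integrates to
\begin{equation}
Y_1(\infty)=\Delta(1+\delta),\qquad
\delta\,\Delta=2\int_0^1kx\rho Y_{\rm eq}\,dx+2\int_1^\infty kx\rho\bar Y\,dx\ \ge0.
\label{exact}
\end{equation}
The task is to bound $\bar Y$. Its exponential depletion by an asymmetry is well known
\cite{gsv}, but we need a bound over the whole history. We treat three intervals in turn.

For $1\le x\le25$, put $u=\bar Y-Y_{\rm eq}$, so that $u(1)\le0$. Wherever $u>0$, the
relation $Y\ge\bar Y$ gives $Y\bar Y-Y_{\rm eq}^2\ge2Y_{\rm eq}u$. Since
$dY_{\rm eq}/dx=-\rho Y_{\rm eq}$, eqs.~(\ref{bolt1}) and (\ref{A0}) imply
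\begin{equation}
\frac{du}{dx}\le Y_{\rm eq}\left(1-\frac{2A_0}{625}u\right).
\end{equation}
Thus $u$ never exceeds $625/2A_0$. In particular,
\begin{equation}
\bar Y(25)\le b_1\equiv Y_{\rm eq}(25)+\frac{625}{2A_0},\qquad
Y_{\rm eq}(25)=2.5\times10^{-12}.
\end{equation}

For $25\le x\le50$, we have $Y\ge D\ge\Delta'\equiv\Delta e^{-1250k}$. With
$b_2=Y_{\rm eq}(25)^2/\Delta'$, eq.~(\ref{bolt1}) gives
$d\bar Y/dx\le-(A\Delta'/x^2)(\bar Y-b_2)$. Integration yields
\begin{equation}
\bar Y(x)\le b_2+b_1\exp\left[-A_0\Delta'\left(\frac1{25}-\frac1x\right)\right].
\end{equation}

For $x\ge50$, we drop the annihilation term in eq.~(\ref{bolt1}) and find
\begin{equation}
\int_{50}^\infty kx\rho\bar Y\,dx\le\bar Y(50)+\int_{50}^\infty\frac{A}{x^2}Y_{\rm eq}^2\,dx.
\end{equation}
The last integral carries a factor $e^{-100}$ and is discarded.

We now add the three pieces in eq.~(\ref{exact}). Using
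$\int_0^\infty x^3K_1dx=3\pi/2$ and $2\int_1^{50}x\,dx<2500$, we arrive at
\begin{equation}
0\le\delta\le\frac1\Delta\left[\frac{135\,k}{4\pi^3g_\ast}+2500\,k(b_1+b_2)
+2b_2+2b_1e^{-A_0\Delta'/50}\right].
\label{bound}
\end{equation}
The first term is the freeze-in yield \cite{fi}. It is essentially attained, since $\chi$
is in equilibrium where that integral has its support. The other terms bound the decays
of pairs which escape annihilation.

The right-hand side of (\ref{bound}) decreases with $\Delta$ and increases with $m_\chi$.
Take $\Delta=3\times10^{-10}$, $m_\chi=10$~TeV and $k\le10^{-8}$. Then
$b_1=2.9\times10^{-10}$ and $A_0\Delta'/50=6.6$, and the last two terms contribute
$1.4\times10^{-4}$ and $2.6\times10^{-3}$. Consequently,
\begin{equation}
0\le\delta\le3.4\times10^7\,k+3\times10^{-3}
\label{simple}
\end{equation}
for all $\Delta\ge3\times10^{-10}$, $m_\chi\le10$~TeV and $k\le10^{-8}$.

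\subsection{Coincidence of the two abundances}
Sphalerons freeze out at $T_{\rm sph}\simeq132$~GeV \cite{sph}. In the range just stated,
less than a fraction $10^{-4}$ of the $\chi$ asymmetry has decayed by then. The SM plasma
carries $B-L=\Delta$ by eq.~(\ref{equal}). It also carries the hypercharge $\Delta$, which
compensates that of $\chi^-$. As shown in the Appendix, these two conditions give
\begin{equation}
Y_B=c\,\Delta,\qquad c=\frac{242+99\xi^2}{869+333\xi^2},
\label{c}
\end{equation}
where $\xi$ is the Higgs expectation value divided by the temperature at $T_{\rm sph}$.
For any $\xi$ we have $22/79\le c\le11/37$. For the realistic range $1\le\xi\le1.4$,
$c$ lies between 0.284 and 0.287, and we use $c=0.285$. The observed
$Y_B=8.7\times10^{-11}$ corresponds to $\Delta=3.05\times10^{-10}$, so (\ref{simple})
applies.

The asymmetry $\Delta$ cancels between eqs.~(\ref{exact}) and (\ref{c}), and we obtain our
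main result:
\begin{equation}
\frac{n_{DM}}{n_B}=\frac{1+\delta}{c}\simeq3.5\,(1+\delta),\qquad
\frac{\Omega_{DM}}{\Omega_B}=\frac{M_1}{m_B}\,\frac{1+\delta}{c}.
\label{main}
\end{equation}
Here $m_B=0.937$~GeV is the mean mass per baryon. By (\ref{simple}), $\delta<1\%$ for
$k\le2\times10^{-10}$. The quantities $\varepsilon$, $Y_2^0$, $\Gamma_2$, $M_2$ and the
washout enter only through $\delta$. Increasing $\varepsilon$ by a factor of 100 from
its observed value, for example, changes the ratio by less than 1\%. In the scenario of
\cite{sue} it changes the ratio by a factor of 100. Moreover, more than 99\% of the DM
now originates from the $CP$ asymmetry of the $N_2$ decay, with no mass degeneracy and no
large quartic coupling.

The observed ratio requires
\begin{equation}
M_1=\frac{5.03\,c}{1+\delta}~{\rm GeV}=\frac{1.43~{\rm GeV}}{1+\delta}.
\label{mass}
\end{equation}
Radiative corrections to $c$, which we expect to be a few percent, are not included.

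The lifetime of $\chi$ is also limited from above, because $N_1$ is born with momentum
$m_\chi/2$. In the radiation era the squared scale factor is proportional to time. The
present root mean square velocity is therefore that of a particle produced at
$t=1/\Gamma_\chi$, when the temperature is $T_\tau=m_\chi(k/2)^{1/2}(g_\ast/g_\tau)^{1/4}$:
\begin{equation}
v_{\rm rms}=\frac{m_\chi}{2M_1}\frac{T_\gamma}{T_\tau}\left(\frac{3.91}{g_\tau}\right)^{1/3}
\simeq\frac{4.6\times10^{-14}}{\sqrt k}\left(\frac{10.75}{g_\tau}\right)^{1/12}.
\label{vel}
\end{equation}
Here $T_\gamma$ is the present photon temperature and $g_\tau$ counts the degrees of
freedom at $T_\tau$. The mass $m_\chi$ has cancelled. Following \cite{lya}, we estimate
the Lyman-$\alpha$ limit by comparison with a 5.3~keV thermal relic, which has
$v_{\rm rms}=1.5\times10^{-8}$. This gives $k\gtrsim10^{-11}$. Thus the ratio is fixed to
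1\% in the allowed window
\begin{equation}
2~{\rm ms}\ \lesssim\ \frac{1}{\Gamma_\chi}\left(\frac{m_\chi}{1~{\rm TeV}}\right)^2
\ \lesssim\ 50~{\rm ms}.
\label{window}
\end{equation}
If 10\% is sufficient, the lower end becomes 0.15~ms.

This leads to two tests. The scalar $\chi$ is stable on detector scales and is produced
like a right-handed stau, for which present limits are 0.5--0.6~TeV \cite{hscp}. Above
these masses it decays before nucleosynthesis. In addition, the DM cannot be arbitrarily
cold. Since the thermal relic velocity scales as its mass to the power $-4/3$,
eq.~(\ref{vel}) shows that $N_1$ is at least as warm as a thermal relic of about 20~keV
in the window (\ref{window}), or about 50~keV if $\delta\lesssim10\%$.

\subsection{A feasible parameter set for the scenario}
It remains to show that assumptions (i)--(iii), the neutrino masses and a sufficient
$\Delta$ can hold together. We take $M_1=1.43$~GeV and
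\begin{eqnarray}
&&m_\chi=10^3~{\rm GeV},\quad M_2=10^6~{\rm GeV},\quad M_3=10^7~{\rm GeV},\quad
m_\eta=10^8~{\rm GeV},\nonumber\\
&&\lambda_5=0.1,\quad h_{\alpha2}=0.067\,U_{\alpha2},\quad h_{\alpha3}=0.052\,U_{\alpha3},
\quad|h_{\alpha1}|\le10^{-11},\nonumber\\
&&|f_1|=2.7\times10^{-12},\quad|f_2|=8.5\times10^{-7},\quad f_3=7\times10^{-3}.
\label{para}
\end{eqnarray}
Here $U$ is the lepton mixing matrix. We choose it real, which is consistent with the
data for normal ordering \cite{nufit}. The small couplings of $N_1$ are protected by the
symmetry $N_1\to-N_1$. We assume that the Universe is reheated above $m_\eta$ with no
asymmetry and no $N_1$. The checks of small side effects below are order-of-magnitude
estimates.

Eq.~(\ref{numass}) with $L_2=1.0\times10^{-4}$ and $L_3=9.6\times10^{-3}$ reproduces
$m_2$, $m_3$ and the mixing angles. The decay parameters are $k=10^{-10}$, $k_2=0.01$ and
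$k_3=7\times10^4$.

The process $\eta\leftrightarrow\bar\ell N_2$ has
$\Gamma/H=6\times10^5(m_\eta/T)^4K_1(m_\eta/T)$ per $N_2$. It thermalizes $N_2$ and stops
at $T\simeq4M_2$. The annihilation $N_2N_2\to\ell\bar\ell$ has the rate
$(h^\dagger h)_{22}^2T^5/\pi^3m_\eta^4$, which equals $H$ at $T\simeq6M_2$ and is
$5\times10^{-3}H$ at $T=M_2$. Hence $N_2$ decouples while relativistic, and we may safely
use $Y_2^0\ge3\times10^{-3}$.

Eq.~(\ref{eps}) gives $\varepsilon=1.95\times10^{-7}\sin2\theta$. For $z_0=3$, the
integrals of the three terms in (\ref{wash}) are at most $0.05$, $10^{-4}$ and $0.19$, and
$k_2z_0^2/2=0.045$. The decay increases the entropy by about
$Y_2^0(\pi/2k_2)^{1/2}\simeq5\%$. Including this dilution, eq.~(\ref{lower}) gives
\begin{equation}
\Delta\ge4\times10^{-10}\sin2\theta.
\end{equation}
The observed asymmetry is therefore reached for a suitable $\theta$. Its precise value is
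not needed in eq.~(\ref{main}).

For assumption (i), note that $CP$ violation in this example requires $f_{1,2}\ne0$, and
the largest $CP$ asymmetry is $\varepsilon$. When the $\lambda_5$ reactions of real $\eta$
decouple, the washout by $h$ and $f_3$ is faster than the expansion by more than $10^3$.
The asymmetries at that time, and with them $|Q|/s$, are thus below about
$10^{-3}\varepsilon Y_2^0\sim10^{-12}$. At $T<m_\eta/50$, real $\eta$ are suppressed by
$e^{-50}$. The leading violation of $Q$ is then the ordinary Weinberg operator, for which
$\Gamma/H\lesssim10^{-7}$ \cite{bdp}.

Assumption (ii) holds because $\Gamma_2/H(m_\chi)=10^4$, and because the $N_3$ exchange
has $\Gamma/H\simeq5\times10^{-4}$ at $T=m_\chi$. For assumption (iii), the decay
$\eta\to\bar\ell N_1$ gives $Y_1\simeq3\times10^6(h^\dagger h)_{11}\lesssim10^{-15}$.
Scatterings involving $f_1$ are of higher order in $\alpha_Y$ and only correct the first
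term of (\ref{bound}).

For this example, eq.~(\ref{bound}) gives $\delta<0.4\%$. The $\chi$ lifetime is 5~ms,
and $v_{\rm rms}\simeq5\times10^{-9}$ satisfies the Lyman-$\alpha$ limit.

\section{Summary}
We have asked whether right-handed neutrino decay in a scotogenic model can fix the ratio
of DM to baryons, in addition to producing both. Storing an asymmetry in the inert doublet
is obstructed by the inequality (\ref{nogo}), which follows from the neutrino masses. One
charged singlet scalar and a heavy doublet remove the obstruction. The ratio of the number
densities is then given by eq.~(\ref{main}), with the correction bounded in
eq.~(\ref{bound}). Compared with \cite{sue}, the ratio no longer depends on the $CP$
asymmetry or on the abundance and lifetime of the mother particle. The extension has one
field instead of three, and no new interaction is needed to thermalize the mother particle.

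The result has limitations. It explains why the two number densities are comparable. As in
most asymmetric DM models, it does not explain why $M_1$ is close to the proton mass. The
DM is a right-handed neutrino instead of the inert doublet. The heavy doublet leaves the
lightness of $\phi$ and $\chi$ unexplained, and the $\chi$ lifetime has to lie in a window
of one to two and a half decades. In return, the scenario predicts a long-lived charged
scalar, an almost massless neutrino, and a minimum velocity dispersion of the DM.

\section*{Appendix}
We derive eq.~(\ref{c}) by the method of \cite{ht}, including the hypercharge of the
decoupled particle number as in \cite{ahr}. Densities are given in units of $T^2/6$, and
lepton chemical potentials are averaged over flavor. Yukawa and sphaleron equilibrium give
\begin{equation}
\mu_u=\mu_q+\mu_\phi,\quad\mu_d=\mu_q-\mu_\phi,\quad\mu_e=\mu_\ell-\mu_\phi,\quad
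\mu_\ell=-3\mu_q.
\end{equation}
Then $B=12\mu_q$ and $B-L=39\mu_q+3\mu_\phi$. The SM particles carry the hypercharge
$24\mu_q+14\mu_\phi$.

Let $\mu_3$ be the chemical potential of the weak isospin $T_3$. The Higgs condensate has
the chemical potential $\mu_0=\mu_\phi-\mu_3/2$ and the density $6\xi^2\mu_0$. Fermion
doublets, the Higgs doublet and $W^\pm$ contribute $(6+1+4)\mu_3$ to $T_3$. Isospin
neutrality, $11\mu_3-3\xi^2\mu_0=0$, gives $\mu_0=22\mu_\phi/(22+3\xi^2)$. The condensate
therefore adds the hypercharge
\begin{equation}
3\xi^2\mu_0=\omega\mu_\phi,\qquad\omega=\frac{66\xi^2}{22+3\xi^2}.
\end{equation}
Denote the net $\chi^-$ density by $n$. The conditions $Q=0$ and hypercharge neutrality are
\begin{equation}
39\mu_q+3\mu_\phi=n,\qquad24\mu_q+(14+\omega)\mu_\phi=n.
\end{equation}
Their solution is
\begin{equation}
\frac{B}{n}=\frac{4(11+\omega)}{158+13\omega}=\frac{242+99\xi^2}{869+333\xi^2},
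\end{equation}
which increases from $22/79$ to $11/37$. As a check, setting the right-hand side of the
second condition to zero gives the known SM factor $4(77+27\xi^2)/(869+333\xi^2)$
\cite{ht}.

\end{document}
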